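\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\spt}{spt}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{A short existence proof for optimal potentials\\ of Schr\"odinger operators on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Bouchitt\'e and Buttazzo on the existence of potentials, supported in a given compact set, which minimize a function of the negative eigenvalues of $-\Delta+V(x)$. The proof is the same in every dimension and does not use resolvents, spectral measures or the Cwikel-Lieb-Rozenblum bound. It also removes the stronger assumption previously made in dimension two.
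\end{abstract}

\section{Introduction}\label{sintro}

In a spectral optimization problem one looks for a domain, or for a coefficient of a differential operator, whose eigenvalues make a given cost as small as possible. When the operators have compact resolvents there is a well developed existence theory; see \cite{bb05} for domains and \cite{bgrv} for nonnegative potentials.

Bouchitt\'e and Buttazzo \cite{BB} studied the operators $-\Delta+V(x)$ on $\R^d$, where $V$ may change sign and vanishes outside a fixed compact set. They obtained optimal potentials for costs such as
$$\sum_{\lambda_j(V)<0}h\big(\lambda_j(V)\big)+k\int|V|^p\,dx.$$
The difficulty is that the number of terms depends on $V$, since eigenvalues can be absorbed by the essential spectrum $[0,+\infty[$. Their proof goes from weak convergence of the potentials to strong convergence of the resolvents, then to the spectral measures, and then to the traces of these measures. The eigenvalues near zero are controlled by the Cwikel-Lieb-Rozenblum (CLR) bound if $d\ge3$. If $d=2$ a separate argument is used, based on a Lieb-Thirring inequality with a second exponent and on a stronger assumption on $h$.

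It is known that convergence of eigenvalues can be obtained more directly. Frank, Gontier and Lewin \cite[Lemmas 19 and 20]{FGL} prove it for weakly convergent tight sequences of potentials on $\R^d$. A comparison of quadratic forms is used by Brasche and Fulsche \cite{BF} on the line and by Valeev \cite[Proposition 2.1]{Va} on compact graphs. Our Lemma \ref{cont} is the argument of \cite{Va} written on $\R^d$, and we claim no novelty for it. Convergence of each eigenvalue, however, gives neither the coercivity of the cost nor the passage to the limit in the sum. For these the available proofs still need the estimates used in \cite{BB}, or, in the plane, counting theorems such as those of \cite{So,GN}.

The point of the present paper is that none of these estimates is needed. We show that, at the price of finitely many linear conditions, a cutoff turns negative eigenvalues of $-\Delta+V$ into eigenvalues of $-\Delta+3V$ lying below any prescribed level. These are counted by the very Lieb-Thirring inequality whose constant appears in the hypothesis of the theorem (Lemma \ref{count}). The cost is then coercive, and along a suitable minimizing sequence it is a sum with a fixed finite number of terms. The linear conditions say that the mean values on small cubes vanish. This device is classical: it underlies Neumann bracketing \cite[Section XIII.15]{RS} and the method of Birman and Solomyak \cite{BS}. Counting bounds of the right order, as in \cite{So,GN}, are obtained from decompositions adapted to $V$, whereas for our weaker bound a uniform grid independent of $V$ is enough.

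Besides the min-max principle and the two inequalities whose constants enter the statements, we use only the Poincar\'e inequality on a cube and the Rellich theorem.

All functions are real valued. Integrals and function spaces refer to $\R^d$ unless another set is indicated, and $\|u\|_{H^1}^2=\int(|\nabla u|^2+u^2)\,dx$. Statements of \cite{BB} are quoted from its arXiv version.

\section{Statement of the problem}\label{spres}

We fix a dimension $d\ge1$, a compact set $K\subset\R^d$ and real numbers
$$k>0,\qquad p>\max\{1,d/2\},\qquad\gamma=p-d/2.$$
Since the costs contain the term $k\int|V|^p\,dx$, the admissible class is
$$\A=\big\{V\in L^p\ :\ \spt V\subset K\big\},$$
which we identify with the reflexive space $L^p(K)$. For $V\in\A$ the operator $-\Delta+V$ is defined by the quadratic form
$$q_V(u)=\int\big(|\nabla u|^2+Vu^2\big)\,dx,\qquad u\in H^1.$$
We recall (see \cite{FLW,RS}) that it is bounded from below and has essential spectrum $[0,+\infty[$. Let $N(V)$ be the number of its negative eigenvalues, always counted with multiplicity. By the min-max principle,
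\begin{equation}\label{minmax}
\lambda_j(V)=\inf_{\substack{X\subset H^1\\ \dim X=j}}\ \max_{\substack{u\in X\\ \|u\|_{L^2}=1}}q_V(u)
\end{equation}
is the $j$-th lowest eigenvalue if $j\le N(V)$, and is zero if $j>N(V)$.

We denote by $L_{p,d}$ and $K_{p,d}$ the best constants in the Lieb-Thirring and Keller inequalities (see \cite{LT,FLW}), which state that for every $V\in L^p$
\begin{align}
\sum_{j\ge1}|\lambda_j(V)|^\gamma&\le L_{p,d}\int|V^-|^p\,dx,\label{LT}\\
|\lambda_1(V)|^\gamma&\le K_{p,d}\int|V^-|^p\,dx.\label{Ke}
\end{align}
Here $t^-=\max\{-t,0\}$. The sequence $\Lambda(V)=(\lambda_j(V))_{j\ge1}$ belongs to the set $c_0(\R^-)$ of nonpositive sequences tending to zero.

The following two statements contain Theorems 2.1 and 2.2 of \cite{BB}.

\begin{theo}\label{th1}
Let $h:\R\to\,]-\infty,+\infty]$ be lower semicontinuous, with $h(0)\ge0$ and
\begin{equation}\label{growh}
h^-(t)\le M+c|t|^\gamma\qquad\forall t<0,
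\end{equation}
where $M\ge0$ and $0<c<k/L_{p,d}$. Then the functional
$$F(V)=\sum_{j=1}^{N(V)}h\big(\lambda_j(V)\big)+k\int|V|^p\,dx$$
attains its minimum on $\A$.
\end{theo}

\begin{theo}\label{th2}
Let $g:c_0(\R^-)\to\,]-\infty,+\infty]$ be lower semicontinuous with respect to componentwise convergence, with
\begin{equation}\label{growg}
g^-(\lambda)\le M+c|\lambda_1|^\gamma\qquad\forall\lambda\in c_0(\R^-),
\end{equation}
where $M\ge0$ and $0<c<k/K_{p,d}$. If the functional
$$F(V)=g\big(\Lambda(V)\big)+k\int|V|^p\,dx$$
is not identically $+\infty$, then it attains a finite minimum on $\A$.
\end{theo}

\begin{rema}\label{variant}
Conditions \eqref{growh} and \eqref{growg} serve only to bound a minimizing sequence in $L^p$. Hence the proofs also give the variants of \cite[Remark 2.4]{BB}. Namely, the term $k\int|V|^p\,dx$ may be replaced by any larger weakly lower semicontinuous functional, and for minimization over a nonempty, bounded, weakly closed subset of $\A$ both this term and the growth conditions may be omitted.
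\end{rema}

\begin{rema}\label{dimone}
For $d\ge2$ our range of exponents is that of \cite{BB}. Theorem 2.1 of \cite{BB} concerns only these dimensions, but Theorem 2.2 there does not specify $d$. Let us check that nothing is lost by excluding $d=1$, $1/2<p\le1$. Take $K=[0,1]$ and $V_n=-an1_{[0,1/n]}$ with $a>2$. The function $u=e^{-|x|}$ has $\|u\|_{L^2}=1$ and $q_{V_n}(u)\to1-a$, so $\lambda_1(V_n)<-1$ for large $n$.

If $p<1$ then $\int|V_n|^p\,dx\to0$. Thus $K_{p,1}=+\infty$, and the hypothesis on $c$ cannot hold.

If $p=1$ the conclusion is false. Take $k=1$, and let $g(\lambda)=0$ if $\lambda_1\le-1$ and $g(\lambda)=+\infty$ otherwise. The potentials above give $\inf F\le2$. On the other hand $2u(x)=\langle u,e^{-|\cdot-x|}\rangle_{H^1}$, so for $u\ne0$ the Cauchy-Schwarz inequality gives $2u(x)^2<\|u\|_{H^1}^2$ except at one point at most. Therefore $\int|V|\,dx\le2$ implies $q_V(u)>-\|u\|_{L^2}^2$ for all $u\ne0$, and there is no eigenvalue in $]-\infty,-1]$. Hence $F(V)>2$ for every $V$.
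\end{rema}

\begin{exam}
For $d=2$, condition \eqref{growh} is required in \cite{BB} with $M=0$. This excludes, for every $p>1$, the function
$$h(t)=-\frac1{\log(e+1/|t|)}\quad(t\ne0),\qquad h(0)=0.$$
Since $h$ is bounded and continuous, Theorem \ref{th1} applies to it.
\end{exam}

\section{Proof of the theorems}\label{sproo}

The first lemma bounds the number of negative eigenvalues, and the second gives their convergence.

\begin{lemm}[Counting]\label{count}
For every $\eps>0$ there is an integer $m$ such that
$$N(V)\le m+\eps\int|V|^p\,dx\qquad\forall V\in\A.$$
\end{lemm}

\begin{proof}
Define $E>0$ by $\eps E^\gamma=3^pL_{p,d}$. Fix an open cube $Q\supset K$ and a function $\chi\in C_c^\infty(Q)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Divide $Q$ into $m$ equal cubes, whose side $\ell$ is so small that $2\|\nabla\chi\|_\infty^2+E\le\pi^2/\ell^2$.

If $u\in H^1$ has mean zero on each of these cubes, the Poincar\'e inequality gives $\pi^2\ell^{-2}\int_Qu^2\,dx\le\int_Q|\nabla u|^2\,dx$, and so
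$$\int\big(|\nabla(\chi u)|^2+E(\chi u)^2\big)\,dx
\le2\int|\nabla u|^2\,dx+\big(2\|\nabla\chi\|_\infty^2+E\big)\int_Qu^2\,dx
\le3\int|\nabla u|^2\,dx.$$
Adding $3\int V(\chi u)^2\,dx=3\int Vu^2\,dx$, we get for such $u$
\begin{equation}\label{key}
q_{3V}(\chi u)+E\|\chi u\|_{L^2}^2\le3\,q_V(u).
\end{equation}

Suppose that $N(V)\ge m+j$ for an integer $j\ge1$. The span of the first $m+j$ eigenfunctions contains a $j$-dimensional subspace $X$ on which the $m$ mean values vanish. For $u\in X\setminus\{0\}$ the right-hand side of \eqref{key} is negative; in particular $\chi u\ne0$. Thus $\chi X$ has dimension $j$, and using it in \eqref{minmax} we find $\lambda_j(3V)\le-E$. Now \eqref{LT} gives
$$jE^\gamma\le3^pL_{p,d}\int|V|^p\,dx,$$
that is, $j\le\eps\int|V|^p\,dx$.
\end{proof}

\begin{lemm}[Continuity]\label{cont}
If $V_n\to V$ weakly in $L^p(K)$, then $\lambda_j(V_n)\to\lambda_j(V)$ for every $j\ge1$.
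\end{lemm}

\begin{proof}
Let $p'=p/(p-1)$. The exponent $2p'$ is finite, and is less than $2d/(d-2)$ if $d\ge3$. By the Rellich theorem the restriction map $H^1\to L^{2p'}(K)$ is compact, so the set $\{u^2|_K:\|u\|_{H^1}\le1\}$ is relatively compact in $L^{p'}(K)$. A bounded sequence of linear functionals which tends to zero pointwise does so uniformly on compact sets. Hence
$$\delta_n:=\sup_{\|u\|_{H^1}\le1}\Big|\int(V_n-V)u^2\,dx\Big|\to0.$$
Put $b=1-\lambda_1(2V)$. If $\|u\|_{L^2}=1$, then $\|u\|_{H^1}^2=2q_V(u)+1-q_{2V}(u)\le2q_V(u)+b$, and therefore
$$(1-2\delta_n)\,q_V(u)-b\delta_n\le q_{V_n}(u)\le(1+2\delta_n)\,q_V(u)+b\delta_n.$$
As soon as $2\delta_n<1$, formula \eqref{minmax} yields
$$(1-2\delta_n)\,\lambda_j(V)-b\delta_n\le\lambda_j(V_n)\le(1+2\delta_n)\,\lambda_j(V)+b\delta_n,$$
and we let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
There are two steps.

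\medskip

{\bf Step 1. }Choose $\eps>0$ with $M\eps<k-cL_{p,d}$, and let $m$ be given by Lemma \ref{count}. The sum defining $F$ has finitely many terms, and by \eqref{growh} and \eqref{LT}
$$F(V)\ge(k-cL_{p,d})\int|V|^p\,dx-MN(V)\ge(k-cL_{p,d}-M\eps)\int|V|^p\,dx-Mm.$$
Since $F(0)=0$, a minimizing sequence $(V_n)$ is bounded in $L^p$. By Lemma \ref{count} the integers $N(V_n)$ are bounded too. Passing to a subsequence, we may suppose that $V_n\to V\in\A$ weakly and that $N(V_n)=N$ does not depend on $n$.

\medskip

{\bf Step 2. }By Lemma \ref{cont} we have $\lambda_{N+1}(V)=\lim_n\lambda_{N+1}(V_n)=0$, so $N(V)\le N$. The same lemma, the lower semicontinuity of $h$ and the weak lower semicontinuity of the norm give
$$\inf_\A F=\lim_nF(V_n)\ge\sum_{j=1}^Nh\big(\lambda_j(V)\big)+k\int|V|^p\,dx\ge F(V).$$
The last inequality holds because each term with $N(V)<j\le N$ equals $h(0)\ge0$. Thus $V$ is a minimizer.
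\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{growg} and \eqref{Ke},
$$F(V)\ge(k-cK_{p,d})\int|V|^p\,dx-M.$$
Hence the infimum is finite, and a minimizing sequence has a subsequence $(V_n)$ converging weakly to some $V\in\A$. By Lemma \ref{cont}, $\Lambda(V_n)\to\Lambda(V)$ componentwise. The lower semicontinuity of $g$ and the weak lower semicontinuity of the norm give $F(V)\le\lim_nF(V_n)=\inf_\A F$.
\end{proof}

\end{document}
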